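# Field-driven tracer in a curved bottleneck: Exact shape of the first-crossing distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Brownian tracer driven by a constant force through a two-dimensional hard-wall bottleneck, and determine the shape of the distribution of its first-crossing height. An exact duality expresses this distribution through a Brownian motion with reversed drift. We prove that, for any converging funnel, force and starting point, the density has at most three modes, and that a curved wall always carries one of them. For a start on the axis, the density changes from three-modal to M-shaped at a single starting distance. For semicircular posts of radius $R$ at large Péclet number $\kappa R$, the change occurs at the thickness $H_c\simeq3(R/4\kappa^2)^{1/3}\ln^{2/3}(\kappa R)$. We also find the limit law of the $R^{1/3}$ boundary layer.

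## I. Introduction

Driven transport through narrow constrictions occurs in porous media, membrane pores and micro-fluidic devices. Its standard description, the Fick-Jacobs approximation [1], assumes equilibrium across the channel. It therefore cannot tell where in a constriction a particle passes, although this decides whether the particle meets binding sites on the walls.

Valov, Avetisov, Nechaev and Oshanin [2] addressed this question for a bottleneck of thickness $H$ between two semicircles of radius $R$. Using scaling arguments and simulations, they found that the trajectories gather in a wall layer of thickness $y_s\sim R^{1/3}$. For a start on the axis, their histograms of the crossing height are M-shaped for $H\approx y_s$ and three-modal for $H\gg y_s$. The same exponent appears in Ref. [3], and its crossover to Gaussian scaling is discussed in Ref. [4]. To our knowledge, the analytical results for such geometries concern paths *conditioned* to avoid the obstacle [5–7]. These have a different law, which vanishes at the wall. For the reflected tracer, the law of the height, the possible number of peaks and the position of the transition have remained undetermined.

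In this paper we settle these three points for the continuum model. The bound on the number of peaks and the uniqueness of the transition involve no asymptotics and no particular wall profile.

Our tools have classical origins. The duality is a planar counterpart of Siegmund's duality [8,9], obtained from the conjugation $a\to1/a$ of two-dimensional conductivity [10]. Counting sign changes through the maximum principle is familiar from planar elliptic equations and hitting matrices [11–13]. The $1/3$ scaling of a reflected motion with linearly varying drift is known from queueing theory [14], and the law of the maximum of a Brownian motion minus a parabola is taken from Refs. [15,16].

Section II defines the model and establishes the two tools. Section III states and proves the results, and Section IV discusses their scope.

## II. System and methods

### A. The model

Let $\xi=-x$ be the distance upstream of the neck $S=\{x=0,\ |y|<H/2\}$. The tracer moves in
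$$\Omega=\{\xi>0,\ -g_-(\xi)<y<g_+(\xi)\},\qquad g_\pm(0)=H/2 .$$
The functions $g_\pm$ are positive, bounded and continuous. The walls are piecewise smooth, have no cusps, and have finite slope at their *tips* $(0,\pm H/2)$. We call $\Omega$ a *funnel* if both $g_\pm$ are non-decreasing. The *semicircular funnel* has $g_\pm=H/2+R-\sqrt{R^2-\xi^2}$ for $\xi\le R$, and constant width beyond.

The tracer has diffusion coefficient $D$ and drift $v>0$ along $Ox$, and is reflected normally at the walls. We put $\kappa=v/D$ and $a=e^{\kappa x}$. In the notation of Ref. [2], $v=\mu$, $2D=\sigma^2$ and $y_s=2(R/\kappa^2)^{1/3}$. As there, $A$ denotes a start on the lower wall and $B$ a start on the axis, at horizontal distance $L>0$ from the neck.

Let $y_*$ be the ordinate of the first arrival at $S$, let $f$ be its density, and let $h=y_*+H/2$. For a start at $z_0$, the time-integrated current is $\mathbf J=-Da\nabla U$, where
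$$D\nabla\!\cdot\!(a\nabla U)=-\delta_{z_0},\qquad U|_S=0,\qquad \partial_nU|_{\rm walls}=0 .$$
Away from $z_0$, both components of $\mathbf J$ solve $\Delta w=\kappa\,\partial_xw$. On the neck,
$$J_x=f,\qquad J_y=0,\qquad \partial_xJ_y=f', \tag{1}$$
and $f$ is real analytic. We use the standard correspondence between reflected diffusions and boundary-value problems in Lipschitz domains [17].

### B. The dual process

The dual process $(\xi_t,Y_t)$ starts at a point $(0,y)$ of the neck. Its two coordinates are independent Brownian motions with diffusion coefficient $D$. The coordinate $\xi_t$ has drift $v$ *away* from the neck and is reflected at $\xi=0$, while $Y_t$ has no drift. The process stops at its first contact with a wall. We denote its law by $Q_y$.

For any channel and any force,
$$P_A(y_*>y)=Q_y(\text{the contact lies between }A\text{ and the lower tip}). \tag{2}$$
In a symmetric channel, folding along the axis turns the axis into a lower wall. Thus, for $y>0$,
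$$P_B(|y_*|>y)=Q_y(\text{the axis is reached before the wall, at }\xi\le L). \tag{3}$$

*Proof of (2).* Close the channel by a wall at $\xi=M$. Let $\Gamma$ be the whole reflecting boundary, oriented clockwise from the lower tip to the upper one. Take $\varphi\in C_c^\infty(S)$, and a Lipschitz function $\chi$ on $\Gamma$ which rises from $0$ to $1$ on a short arc around $A$. Consider the finite-energy solutions of
$$\begin{aligned}\nabla\!\cdot\!(a\nabla u)&=0,& u|_S&=\varphi,& \partial_nu|_\Gamma&=0,\\ \nabla\!\cdot\!(a^{-1}\nabla\psi)&=0,& \psi|_\Gamma&=\chi,& \partial_n\psi|_S&=0.\end{aligned} \tag{4}$$
Here $u(z)$ is the mean of $\varphi(y_*)$ for a tracer started at $z$, and $\psi$ is the mean of $\chi$ at the dual contact point. Both are continuous up to the boundary.

The domain is simply connected, so there is $u^*$ with $\nabla u^*=a(-u_y,u_x)$. It is constant on $\Gamma$, and we take the constant to be zero. Testing the second problem with $u^*$ gives
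$$0=\int a^{-1}\nabla u^*\!\cdot\!\nabla\psi=\int(u_x\psi_y-u_y\psi_x)=\int_S\varphi\,d\psi-\int_\Gamma u\,d\chi .$$
The last step is Stokes' formula, which extends by density from smooth functions with the same Dirichlet data.

Now shrink the arc to $A$. The integral over $\Gamma$ tends to $u(A)$, and $\psi(0,y)$ tends to the probability of a contact beyond $A$. This probability runs from $0$ to $1$ across the neck, so it is the distribution function of $y_*$.

Finally, both processes stop in finite time in the open channel. For the tracer this holds because its reversible measure $a\,dx\,dy$ is finite, and for the dual because the width is bounded. We may therefore let $M\to\infty$. ∎

The coordinate $\xi_t$ returns from $L+d$ to $L$ with probability $e^{-\kappa d}$. Hence changing the channel beyond $\xi=L+d$ changes (2) and (3) by at most $e^{-\kappa d}$. This estimate compares a periodic channel with a funnel.

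### C. Counting sign changes

**Sign rule.** *Split the boundary of a closed topological disc into two arcs $\Gamma_1,\Gamma_2$, both oriented away from the same endpoint. Let $w$ be continuous on the disc, and let every component of $\{w>0\}$ and of $\{w<0\}$ meet $\Gamma_2$. Then any sequence of strictly alternating signs of $w$ along $\Gamma_1$ also occurs, in the same order, along $\Gamma_2$.*

Indeed, join each chosen point of $\Gamma_1$ to $\Gamma_2$ within its component. Consecutive paths carry opposite signs and are disjoint. By the Jordan curve theorem, their endpoints keep their order. The same proof applies if $w=0$ on $\Gamma_1$ and the signs are read on short segments ending on $\Gamma_1$.

## III. Results

### A. Scaling limit of the boundary layer

For semicircular posts, put
$$\ell=\Big(\frac{4R}{\kappa^2}\Big)^{1/3}=2^{-1/3}y_s,\qquad x_c=\Big(\frac{2R^2}{\kappa}\Big)^{1/3},\qquad \epsilon=\Big(\frac2{\kappa R}\Big)^{2/3},\qquad c=\frac{4\sqrt6}9 .$$
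Below, $W$ and $W'$ are independent standard Brownian motions.

**Result 1.** *Let the tracer start on the lower semicircle, with $L\le R$. For every force, thickness and upstream geometry,*
$$P(h>z\ell)\le\exp\Big(-\frac{c\,z^{3/2}}{1+2\epsilon z/3}\Big). \tag{5}$$
*If $\kappa R\to\infty$, $L/x_c\to\infty$ and $H/\ell\to\lambda\in(0,\infty]$, then $h/\ell$ converges in law and with all moments. For $0<z<\lambda$,*
$$P(h>z\ell)\to P\big(z+W_t\text{ meets }-t^2/2\text{ before }\lambda+t^2/2\big). \tag{6}$$

For $\lambda=\infty$, the limit is the law of $N=\max_{t\ge0}(W_t-t^2/2)$. By Ref. [16],
$$P(N>z)=\pi\sum_{k\ge1}\frac{{\rm Hi}(a_k)}{{\rm Ai}'(a_k)}\,{\rm Ai}(a_k+2^{1/3}z),\qquad\langle N\rangle=0.6955\ldots, \tag{7}$$
where $a_k$ are the zeros of ${\rm Ai}$, ${\rm Hi}$ is the Scorer function, and the series converges conditionally for $z>0$. Thus $\langle h\rangle\simeq0.6955\,\ell$, and the $R^{1/3}$ law of Ref. [2] takes the precise form ${\rm Var}\,h\simeq\ell^2\,{\rm Var}\,N$.

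*Proof.* Measure $y$, $\xi$ and $t$ in units of $\ell$, $x_c$ and $x_c/v$. Then $Y$ is a standard Brownian motion, and $\xi_t$ is $t+\sqrt\epsilon\,W'_t$ reflected at zero. The start is at $T=L/x_c$. For $\xi\le\epsilon^{-1/2}$, each wall recedes from its tip by
$$\rho(\xi)=\frac{1-\sqrt{1-\epsilon\xi^2}}{\epsilon},\qquad \frac{\xi^2}2\le\rho(\xi)\le\frac{\xi^2}2+\frac{\epsilon\xi^4}2 . \tag{8}$$

The event in (2) requires $-W_t=z+\rho(\xi_t)$ at some time. For any $q>0$ we have $\rho(\xi)\ge q\xi-q^2/2$, and also $\xi_t\ge t+\sqrt\epsilon\,W_t'$. At that time, therefore,
$$-W_t-q\sqrt\epsilon\,W'_t-qt\ge z-q^2/2 . \tag{9}$$
The left side is a Brownian motion with drift $-q$ and variance $1+\epsilon q^2$ per unit time. It reaches a level $r>0$ with probability $\exp[-2qr/(1+\epsilon q^2)]$. The choice $q=\sqrt{2z/3}$ gives (5).

With $q=1$, (9) shows that the probability of such a contact after time $t_1$ tends to zero as $t_1\to\infty$, uniformly in $\epsilon\le1$. On $[0,t_1]$, we have $\xi_t\to t$ and $\rho(\xi_t)\to t^2/2$ uniformly, almost surely. A Brownian path crosses a smooth curve immediately on touching it, so the contact events converge. This proves (6). The uniform exponential tail obtained with $q=1$ gives convergence of the moments. ∎

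### B. Number of modes of the first-crossing distribution

**Result 2.** *In any funnel and at any force:*

1. *For a start on a wall, $f$ has no strict local maximum inside the neck.*
2. *For a start anywhere in $\Omega$, $f$ has at most one strict local maximum inside the neck.*
3. *Suppose that a wall is smooth near its tip, with horizontal tangent and radius of curvature $R$ there. Then $f$ is positive at that tip, and*
$$f'(\pm H/2)=\pm f(\pm H/2)/R . \tag{10}$$

With two curved walls, $f$ thus has a peak at each wall and at most one further peak.

*Proof of item 1.* By reflection we may take the start on the lower wall. Let $F$ be the distribution function of $y_*$, and suppose that $f$ has a strict local maximum at $y_0$. Put
$$w(y)=F(y)-F(y_0)-\beta(y-y_0).$$
For $\beta=f(y_0)$, this function is positive just below $y_0$ and negative just above. For a slightly smaller $\beta>0$, it therefore takes the signs $(+,-,+,-)$ at four increasing points. These strict signs persist when $F$ is replaced by $\psi(0,y)$ from (4), with $M$ large and $\chi$ steep.

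The function $y$ solves the dual equation and its Neumann condition on $S$. So $w$ extends to a solution with wall data $\chi-\beta y+{\rm const}$. By the maximum principle, each of its sign components meets $\Gamma$.

Along $\Gamma$, the ordinate $y$ is non-increasing on the lower wall, increasing on the closing wall, and non-increasing on the upper wall. The wall data consequently decrease on one interval only. They cannot take the signs $(+,-,+,-)$, which need two descents separated by an ascent. This contradicts the sign rule. ∎

*Proof of item 2.* Two interior maxima would give $f'$ the signs $(+,-,+,-)$. We exclude this by following the direction of the current.

*(a) Reduction to a smooth chamber.* Shift and mollify $g_\pm$, and close the channel far upstream by a convex cap. This exhausts $\Omega$ from inside by smooth chambers with the same neck, whose walls are monotone and are horizontal near the tips.

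For fixed $\varphi$, the solutions $u$ in these chambers are uniformly bounded and have uniformly bounded energy. Any weak limit solves the problem in $\Omega$, where the bounded finite-energy solution is unique. The crossing laws therefore converge weakly. Strict signs of $f'$ are detected by test functions, so it suffices to treat one smooth chamber.

*(b) Zeros of the current.* Hopf's lemma gives $J_x>0$ on the closed neck; at the tips, first reflect in the horizontal wall. For any level $U_0>0$, the maximum principle shows that each component of $\{U>U_0\}$ contains $z_0$, and that each component of $\{U<U_0\}$ meets $S$. Both sets are thus connected.

Suppose that $\nabla U=0$ at a point of level $U_0$. The leading Taylor term of $U-U_0$ there is a harmonic polynomial of degree $n\ge2$. Vanishing to infinite order is excluded by the Hartman–Wintner theorem [18], applied at a wall after conformal straightening and reflection.

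An interior point is then surrounded by $2n\ge4$ sectors of alternating sign. Joining two positive sectors within $\{U>U_0\}$ produces a closed curve which separates two negative sectors. This is impossible.

At a wall point, the Neumann condition gives $n+1$ alternating sectors. The same curve would cut off from $S$ any negative sector lying between two positive ones. Only $n=2$ with signs $(-,+,-)$ remains, which is a non-degenerate maximum of $U|_\Gamma$.

Since $U|_\Gamma$ is positive between its two zero endpoints and all its critical points are such maxima, there is exactly one, $z_*$. Near it, $\mathbf J$ is to leading order a positive multiple of $(s,-\nu)$, where $s$ is the tangential and $\nu$ the inward normal coordinate.

*(c) The angle of the current.* Remove a small disc around $z_0$ and a small half-disc around $z_*$. In the remaining annulus $\mathbf J\ne0$, so its angle $\theta$ is locally defined. Near $z_0$ the current is asymptotically radial, together with its derivatives. Hence $\theta$ increases monotonically, by $2\pi$ per counterclockwise turn, on the small circle.

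Cut the annulus from the lower tip to this circle, and glue $m$ copies on each side of the cut. The resulting spiral is a closed topological disc. On it $\theta$ is single-valued, and we normalise it to vanish on the central copy of the neck.

Locally, $\tan(\theta-\theta_0)$ is a ratio of two solutions of $\Delta w=\kappa\,\partial_xw$ with a positive denominator. So $\theta$ obeys the strong maximum principle. The sign rule applies, with the central neck as $\Gamma_1$.

Let $\alpha$ be the tangent angle of $\Gamma$. It lies in $[\pi,3\pi/2)$ on the lower wall, in $[0,\pi]$ on the cap, and in $(-\pi/2,0]$ on the upper wall. For large $m$, the arc $\Gamma_2$, read from the lower tip, has five parts:

- *The outer boundary, followed clockwise.* Before $z_*$ the current runs back toward the lower tip, so $\theta=\alpha-\pi$. Around $z_*$ the angle decreases monotonically, and afterwards $\theta=\alpha-2\pi$. Each further turn subtracts $2\pi$. The signs are $(+,-)$, where the first may be absent.
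- *The first end cut*, on which $\theta<0$.
- *The small circle*, on which $\theta$ increases, with signs $(-,+)$.
- *The second end cut*, on which $\theta>0$.
- *The outer boundary back to the upper tip.* By the mirror image of the first case, the signs are $(+,-)$, where the last may be absent.

The total sequence is contained in $(+,-,+,-)$. On the other hand, (1) gives $\theta\simeq xf'(y)/f(y)$ for small $x<0$. Two interior maxima would thus produce the sequence $(-,+,-,+)$ next to the neck, which contradicts the sign rule. ∎

*Proof of item 3.* The function $e^{-\kappa x}-1$ solves the equation for $U$ and vanishes on $S$. Its outward normal derivative is non-positive on the walls of a funnel. By comparison in a thin strip next to the neck, $U$ exceeds a positive multiple of this function. Hence $f$ is bounded below by a positive constant.

Near the upper tip, write $\mathbf J=(\Psi_y,-\Psi_x)$. The stream function $\Psi$ solves $\Delta\Psi=\kappa\Psi_x$, is constant on the wall, and has $\Psi_x=0$ on $S$. Even reflection in $S$ gives a Dirichlet problem with a $C^{2,1}$ boundary, so $\Psi$ is $C^2$ up to the tip by elliptic regularity.

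Differentiating twice along the wall $y=H/2+x^2/2R+\dots$ gives $\Psi_{xx}+\Psi_y/R=0$ at the tip. The equation gives $\Psi_{xx}+\Psi_{yy}=0$ there. Since $f=\Psi_y$, (10) follows. The lower tip is treated by reflection. ∎

### C. Onset of the three-modal shape

Consider a symmetric funnel with curved tips and a start on the axis. The density is even, analytic and non-constant, so Result 2 leaves two possibilities. Either $f$ increases strictly with $|y|$ (*M-shaped*), or it has one additional peak, at $y=0$ (*three-modal*).

**Result 3.**

1. *For every such funnel and every force there is $L_c\in(0,\infty)$ such that $f$ is three-modal for $L<L_c$ and M-shaped for $L>L_c$.*
2. *In the semicircular funnel, fix $L/R>0$ and $\gamma>0$, and let $H=\gamma H_c$, where*
$$H_c=3\Big(\frac R{4\kappa^2}\Big)^{1/3}\ln^{2/3}(\kappa R)=\frac{3}{2^{5/3}}\,y_s\ln^{2/3}(\kappa R). \tag{11}$$
*For all sufficiently large $\kappa R$, the density is M-shaped if $\gamma<1$ and three-modal if $\gamma>1$.*

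Both statements use an exact formula for $f''(0)$, which we derive first. Choose units in which $Y$ is a standard Brownian motion, and let $b$ be the half-width of the neck. Let $\tau_0$ be the first zero of $Y$, with the dual continued through the walls. By (3),
$$P_B(|y_*|\le y)=Q_y(\xi_{\tau_0}>L)+Q_y(\text{wall before }\tau_0,\ \xi_{\tau_0}\le L). \tag{12}$$

The reflected motion $\xi_t$ has the law of the running maximum of the free drifted motion. Thus $Q(\xi_t>L)=P(\mathcal T<t)$, where $\mathcal T$ is the inverse Gaussian time of free passage over the distance $L$. By independence, the first term of (12) equals $\langle{\rm erf}(y/\sqrt{2\mathcal T})\rangle$.

To touch the wall, $Y$ must first reach $b$. Let $m(t)$ be the probability of the second event in (12) when $Y$ is restarted from $b$ at time $t$, averaged over $\xi_t$. In a funnel, moving the path of $\xi$ upstream can only destroy this event. Since $\xi_t$ is stochastically increasing, $m$ is non-increasing, and $m(\infty)=0$.

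The second term is therefore $\int\Sigma(y,t)\,(-dm(t))$, where $\Sigma(y,t)$ is the probability that $Y$ has left $(0,b)$ through $b$ by time $t$. The method of images gives
$$k(t)\equiv\partial_y^3\Sigma(0,t)=4\sum_{j\ge0}p_t''\big((2j+1)b\big),\qquad p_t(z)=\frac{e^{-z^2/2t}}{\sqrt{2\pi t}} .$$
The function $\Sigma_{yy}=2\Sigma_t$ is a positive solution of the heat equation which vanishes at $y=0$, so $k>0$ by Hopf's lemma. Moreover, $k$ vanishes at $0$ and $\infty$, and $k'$ is integrable. Differentiating (12) three times, we obtain
$$2f''(0)=-\sqrt{2/\pi}\,\langle\mathcal T^{-3/2}\rangle+\int_0^\infty k(t)\,(-dm(t)). \tag{13}$$
The negative term is the contribution of the direct beam, and the positive one is that of the walls.

*Proof of item 1.* As $L\to0$, the law concentrates at $y=0$, so it is three-modal for small $L$.

As $L\to\infty$, the first term of (13) vanishes, while $m$ increases to the probability $m_\infty(t)$ of touching the wall before the axis. This function is non-increasing, tends to $1$ as $t\to0$, and is smaller than $1$ for $t>0$. Written as $\int k'm\,dt$, the second term converges to $\int k\,(-dm_\infty)>0$. Hence $f$ is M-shaped for large $L$.

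It remains to exclude an M-shaped density at $L$ together with a three-modal one at $L'>L$. The latter decreases on some interval of $(0,H/2)$. In this interval take a non-negative bump $\varphi_1$ and a disjoint translate $\varphi_2$ above it. The mean $u$ of $(\varphi_2-\varphi_1)(|y_*|)$ is positive for the start at $L$ and negative for the start at $L'$. This persists when the funnel is closed far upstream.

Apply the sign rule to $u$ in the upper half of the funnel, with the reflecting boundary as $\Gamma_1$ and the half-neck as $\Gamma_2$, both oriented from the origin. The signs are $(+,-)$ on $\Gamma_1$ but only $(-,+)$ on $\Gamma_2$, a contradiction. ∎

*Proof of item 2.* Use the units of Section III A. Then
$$T=(L/R)\,\epsilon^{-1/2},\qquad c\,b^{3/2}=\tfrac12\gamma^{3/2}\ln(\kappa R).$$
The variable $\mathcal T/T$ is inverse Gaussian with mean $1$ and variance $\epsilon/T\to0$, so its negative moments tend to $1$. The first term of (13) thus has magnitude $(\kappa R)^{-1/2+o(1)}$.

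For the second term, we claim that for each fixed $s>0$,
$$\ln m(s\sqrt b)=-\tfrac{32}{27}s^3b^{3/2}\,(1+o(1)). \tag{14}$$
Gaussian tail bounds show that, except with probability $e^{-C/\sqrt\epsilon}$, we have $|\xi_t-t|\le1$ for $t\le2T$ and $\xi_t>T$ for $t\ge2T$. Here $C>0$ is a constant. A rise of $Y$ by $1/\epsilon$ within time $2T$ is even less likely. Both exceptions are negligible in (14).

For the upper bound, put $t=s\sqrt b$ and $t'=t-1$. By (8), a contact requires $W_r\ge(t'+r)^2/2$ for some $r\ge0$. This parabola lies above its tangent $\frac49t'^2+\frac43t'r$. A Brownian motion reaches that line with probability $\exp(-\frac{32}{27}t'^3)$.

For the lower bound, (8) places the wall at time $4t/3$ at most $r_0=\frac12(\frac43t+1)^2+1$ above $b$. Require $Y$ to rise by an amount in $[r_0,r_0+1]$ during the time $t/3$, without touching the axis. By the reflection principle, this has probability $\exp[-\frac{32}{27}t^3(1+o(1))]$. Its height is then $O(b)\ll\sqrt T$, so it reaches the axis before time $T-1$ with probability tending to one. This proves (14).

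The kernel $k$ is bounded by ${\rm const}/b^3$. For $t=O(\sqrt b)$ it is increasing and dominated by its first term, so that
$$\ln k(s\sqrt b)=-\frac{b^{3/2}}{2s}\,(1+o(1)).$$
Split the $s$-axis into finitely many short intervals and a tail. The first interval is negligible because $k$ is small there, and the tail because $m$ is small. On each remaining interval, (14) gives the mass of $-dm$ to logarithmic accuracy. Refining the partition yields
$$-\lim\,b^{-3/2}\ln\int k\,(-dm)=\min_{s>0}\Big(\frac1{2s}+\frac{32}{27}s^3\Big)=c,$$
with the minimum at $s^2=3/8$.

The second term of (13) is therefore $(\kappa R)^{-\gamma^{3/2}/2+o(1)}$. It dominates for $\gamma<1$, giving $f''(0)>0$, and is negligible for $\gamma>1$, giving $f''(0)<0$. In view of the two possible shapes, this proves the claim. ∎

Figure 5 of Ref. [2] has $R=L=500$ and $y_s=10$, that is, $\kappa R=1000$. The leading-order formula (11) gives $H_c\approx34$. This lies between the M-shaped histogram at $H=20$ and the three-modal one at $H=100$ reported there.

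## IV. Conclusions

We have shown that a tracer driven through a converging funnel with curved tips has a crossing density with a peak at each wall and at most one more. This holds at every force. The three-modal form observed in Ref. [2] is thus the most complicated one possible. For a start on the axis, the central peak disappears at a unique starting distance. At strong force and fixed $L/R$, the transition occurs at a thickness exceeding $y_s$ by a factor of order $\ln^{2/3}(\kappa R)$, with the constant given in (11). The wall layer itself obeys the bound (5) and the limit law (6).

Two features of the histograms of Ref. [2] are absent from the continuum model. The density cannot fall to zero at the walls of a very narrow neck; the drop seen there presumably reflects the finite step length. Also, a start on one wall always produces a second peak at the opposite wall, although by (5) it carries very little weight when $H\gg\ell$.

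The duality and Result 1 hold for periodic channels as they stand. Results 2 and 3 are proved for funnels. For a periodic channel they describe a law within $e^{-\kappa d}$ of the true one in the sense of (2) and (3), and we do not claim an exact count of modes there. The first-crossing times, also studied in Ref. [2], are not treated here, and their joint law with the heights is a natural next question.
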